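# A VARIATIONAL GAUSSIAN THEORY OF NONCONSERVED SCALAR PHASE ORDERING WITH LONG-RANGE INTERACTIONS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study a nonconserved scalar field with attractive interactions decaying as $r^{-(d+\sigma)}$, for $0<\sigma<1$ and $d\ge2$. We prove, without approximation, that the pair correlation function has an $r^{-(d+\sigma)}$ tail, and we find its amplitude. We show that no local mapping onto a gaussian field closes the bulk equation of motion in a way compatible with the expected growth law. We then select, among all gaussian evolutions, the one that minimizes the mean-square error in the wall velocity. This closure has no free parameter. We prove that it has a unique scaling solution, which attracts short-range correlated initial states. The solution has $L\sim t^{1/(1+\sigma)}$, a Porod regime, an $x^{-(d+\sigma)}$ tail and autocorrelation exponent $d/2$. For large $d$ we obtain the scaling function and growth amplitude explicitly, and we prove that the relative mean-square error in the wall velocity is $O(1/d)$.

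## I. INTRODUCTION

A system quenched into its ordered phase forms domains whose size $L(t)$ grows with time. At late times the pair correlation function of the order parameter is expected to scale [1],

$$C(\mathbf r,t)=\langle\phi(\mathbf x,t)\phi(\mathbf x+\mathbf r,t)\rangle=f(r/L(t)).\tag{1}$$

Most calculations of $f$ express $\phi$ through a smooth auxiliary field $m$, assumed gaussian. Ohta, Jasnow and Kawasaki (OJK) [2] made this assumption in the equation for the walls, and Mazenko [3] in the bulk equation. For short-range forces both routes give $L\sim t^{1/2}$, and the assumption has been argued to become exact as $d\to\infty$ [4].

Long-range forces are a harder test. For $0<\sigma<1$, energy-scaling arguments predict $L\sim t^{1/(1+\sigma)}$ [5], and simulations agree [6]. Filipe and Bray [7] extended Mazenko's method to this case. They found a Porod regime and, with the help of physical arguments, a tail $f\sim x^{-(d+\sigma)}$. Their growth law, however, was $t^{1/\sigma}$, and imposing slower growth forced $f$ to change sign. They left open whether another mapping could do better, and suggested working at the interfaces.

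An interfacial treatment was proposed by Ohta and Hayakawa [8]. It is the closest precedent for our closure, and we claim no priority for the idea that working at the walls can restore the exponent. (We have not been able to compare the two schemes formula by formula.) More recently the law of wall motion has been derived rigorously [9], and simulations in $d=2$ have found an autocorrelation exponent consistent with $d/2$ in the long-range regime [10]. Exact correlation functions are known for long-range voter models [11], but these belong to a different universality class.

In this paper we obtain a gaussian theory from a minimum principle, solve its scaling problem, and bound its error. Section II defines the model. Section III gives the exact tail and rules out all local mappings. The closure is derived in section IV, and its equal-time and two-time correlations are found in sections V and VI. Section VII treats large $d$. Once the sharp-wall law is adopted, the restriction to gaussian fields is the only approximation.

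## II. THE MODEL AND ITS WALL DYNAMICS

With $K(\mathbf r)=r^{-(d+\sigma)}$, the equation of motion is

$$\partial_t\phi=\nabla^2\phi-V'(\phi)+J\mathcal L\phi,\qquad \mathcal L\phi(\mathbf x)=\int d^dr\,K(\mathbf r)[\phi(\mathbf x+\mathbf r)-\phi(\mathbf x)].\tag{2}$$

Here $J>0$, and $V$ is a smooth even double well with minima at $\pm1$ and $V'<0$ on $(0,1)$. The bound $|\phi|\le1$ is preserved in time. We take $0<\sigma<1$ and $d\ge2$ throughout. The letters $B$ and $c$ denote positive constants, which may change from line to line.

When $L$ greatly exceeds the wall thickness, $\phi=\pm1$ away from the walls. In suitable time units the positive phase then advances at a wall point $\mathbf x$ with normal velocity

$$v=H,\qquad H=\lim_{\epsilon\to0}\int_{r>\epsilon}d^dr\,K(\mathbf r)\,\phi(\mathbf x+\mathbf r).\tag{3}$$

This is motion by fractional mean curvature. Hasani and Patrizi [9] proved convergence to it for (2) without the Laplacian, starting from an equilibrium profile around a smooth bounded domain. We use (2) in section III and adopt (3) from section IV onwards.

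## III. EXACT CONSTRAINTS ON THE CORRELATION FUNCTION

We first establish that the true correlation function is nonnegative and decays like the interaction. Let $\phi(\mathbf x,0)=\zeta_j$ in the unit cell $j\in\mathbb Z^d$. The $\zeta_j\in[-1,1]$ are independent, identically distributed, symmetric and not identically zero. Write $\phi_j(t)$ for a cell average, and define

$$C(\mathbf r,t)=\langle\phi_0(t)\phi_{\mathbf r}(t)\rangle,\qquad S(t,s)=\sum_{\mathbf r}\langle\phi_0(t)\phi_{\mathbf r}(s)\rangle .$$

Let $\chi(t,s)=\delta\langle\phi_0(t)\rangle/\delta h(s)$ be the response to a uniform field $h$ added to the right side of (2). We shall show that $C\ge0$ and that, for each $t>0$,

$$\lim_{r\to\infty}r^{d+\sigma}C(\mathbf r,t)=2J\int_0^t ds\,\chi(t,s)S(t,s)>0.\tag{4}$$

This is a dynamical counterpart of the Newman–Spohn formula for equilibrium correlations [12]. In its derivation the constants may depend on $t$.

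Let $D$ be the difference of two solutions whose initial states differ only in cell $j$. It obeys

$$\partial_tD=(\nabla^2+J\mathcal L-\tilde V'')D,$$

where $\tilde V''$ is bounded and $|\tilde V''-V''(\phi)|\le B|D|$. The operator $\nabla^2+J\mathcal L$ generates a process $X$, the sum of a Brownian motion and a $\sigma$-stable process, whose transition density is $O(K)$ at large distance. By the Feynman–Kac formula, $D$ keeps the sign of the initial difference and

$$|D(\mathbf x,s)|\le B\min\{1,K(\mathbf x-j)\},\qquad s\le t.\tag{5}$$

To find $D$ at a distant point $\mathbf y$, put $R=|\mathbf y-j|$. Let $\eta$ be a smooth cutoff, equal to 1 within $R/4$ of $j$ and to 0 beyond $R/2$. By (5), the function $(1-\eta)D/K(\mathbf y-j)$ is bounded uniformly in $R$. In the ball $|\mathbf x-\mathbf y|<R^{1/2}$ it vanishes initially, and it obeys the equation for $D$ with the additional source

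$$J\int d^dz\,\frac{K(\mathbf x-\mathbf z)}{K(\mathbf y-j)}\,\eta(\mathbf z)D(\mathbf z,s)=JM(s)+o(1),\qquad M(s)=\int d^dz\,D(\mathbf z,s).$$

In the same ball $\tilde V''=V''(\phi)+o(1)$. The probability that $X$, started at $\mathbf y$, leaves the ball before time $t$ tends to zero. The stopped Feynman–Kac formula therefore gives, uniformly in the initial states,

$$\frac{D(\mathbf y,t)}{K(\mathbf y-j)}=J\int_0^tds\,\chi_{\mathbf y}(t,s)M(s)+o(1),\tag{6}$$

where

$$\chi_{\mathbf y}(t,s)=\mathbb E_{\mathbf y}\exp\Big[-\int_0^{t-s}du\,V''(\phi(X_u,t-u))\Big]>0$$

is the local response to a uniform field. The cell average of $\langle\chi_{\mathbf y}\rangle$ is $\chi$.

Now order the cells and take an independent copy $\zeta'$ of the initial state. Let $D_j$ be the change in the solution caused by replacing $\zeta_j$ with $\zeta'_j$. Let $\tilde D_j$ be the same change after all earlier cells have been replaced. Telescoping, and exchanging $\zeta_j$ with $\zeta_j'$, gives the standard identity [13]

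$$\langle\phi(\mathbf x,t)\phi(\mathbf y,s)\rangle=\tfrac12\sum_j\langle D_j(\mathbf x,t)\tilde D_j(\mathbf y,s)\rangle.\tag{7}$$

The two factors have the same sign, so $C\ge0$ and $S>0$.

Set $s=t$ in (7). By (5), cells farther than $n$ from both $\mathbf x$ and $\mathbf y$ contribute at most $Bn^{-\sigma}K(\mathbf x-\mathbf y)$. For cells within $n$ of $\mathbf x$, insert (6) for $\tilde D_j(\mathbf y,t)$.

By (5), altering every cell outside a large ball changes $\phi$ uniformly little in the concentric ball of half the radius. Thus $D_j(\mathbf x,t)\tilde M_j(s)$ and $\chi_{\mathbf y}$ are uniformly approximated by functions of the cells near $\mathbf x$ and near $\mathbf y$ respectively. Their average therefore factorizes as $|\mathbf x-\mathbf y|\to\infty$. Letting $n\to\infty$ afterwards, and using (7) integrated over its second point, we find that these cells contribute

$$JK(\mathbf x-\mathbf y)\int_0^tds\,\langle\chi_{\mathbf y}(t,s)\rangle\int d^dz\,\langle\phi(\mathbf x,t)\phi(\mathbf z,s)\rangle .$$

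Cells near $\mathbf y$ give the same expression with $\mathbf x$ and $\mathbf y$ exchanged. Averaging both points over their cells proves (4).

We turn to the question left open in [7]. In a translation-invariant ensemble, (2) gives

$$\tfrac12\partial_tC=\nabla^2C+J\mathcal LC+N,\qquad N=-\langle\phi(\mathbf r)V'(\phi(0))\rangle.\tag{8}$$

Suppose (8) is closed by writing $\phi=\Phi_t(m)$, with $m$ a zero-mean gaussian field. We allow *any* odd, time-dependent $\Phi_t$ with $0<\Phi_t(m)\le1$ for $m>0$. Suppose also that the resulting $C$ is nonnegative, as the true one is, and that $C(\mathbf xL,t)\to f(x)$ with $L\propto t^{1/z}$ and $z>\sigma$. We show that $f$ cannot then be integrable unless it vanishes.

Let $P_2$ be the joint density of $m(0)$ and $m(\mathbf r)$. For odd functions $A_1,A_2$ which are nonnegative on $m>0$,

$$\langle A_1A_2\rangle=2\int_0^\infty\!\!\int_0^\infty dm_1dm_2\,A_1(m_1)A_2(m_2)\,[P_2(m_1,m_2)-P_2(m_1,-m_2)].$$

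The bracket has the sign of $\langle m(0)m(\mathbf r)\rangle$. Hence $C\ge0$ implies $N\ge0$.

Multiply (8) by $\eta(\mathbf r/L(T))$, where $\eta\ge0$ is smooth with compact support. Integrate over space and over $T<t<2T$, and divide by $TL(T)^{d-\sigma}$. The time derivative contributes $O(L^\sigma/T)$ and the Laplacian $O(L^{\sigma-2})$, and both vanish as $T\to\infty$. What remains is

$$\int d^dx\,\bar f\,\mathcal L\eta\le0,\qquad \bar f(x)=\int_1^2ds\,f(xs^{-1/z}).$$

So $-\mathcal L\bar f$ is a nonnegative measure. If $f$ is integrable, this measure assigns weight $O(R^{-\sigma})$ to $\eta(\mathbf x/R)$, and letting $R\to\infty$ shows that it is zero. Fourier transformation then gives $\bar f=0$, so $f=0$ almost everywhere.

The inconsistency found in [7] is therefore common to all such local mappings.

## IV. THE VARIATIONAL GAUSSIAN APPROXIMATION

We now set $\phi=\operatorname{sign}m$ and work with (3). We require only that $m$ and $\partial_tm$ be jointly gaussian, homogeneous and isotropic, with zero mean and $\langle m^2\rangle=1$. Define

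$$\gamma(r)=\langle m(0)m(\mathbf r)\rangle=\int d^dk\,p(k)\cos\mathbf k\cdot\mathbf r,\qquad L^{-2}=\frac1d\int d^dk\,k^2p(k).$$

Then $C=(2/\pi)\arcsin\gamma$, and $\mathbf z=L\nabla m(0)$ is a standard gaussian vector. We put $c_d=\langle|\mathbf z|\rangle$, so that $\langle|\mathbf z|^{-1}\rangle=c_d/(d-1)$ and $d-1\le c_d^2\le d$.

The average per unit wall area carries the weight $\delta(m)|\nabla m|$. It is

$$\langle\,\cdot\,\rangle_w=\langle|\mathbf z|\,\cdot\,\rangle_0/c_d,$$

where $\langle\,\cdot\,\rangle_0$ is conditional on $m(0)=0$. The wall velocity is $v=Lu/|\mathbf z|$, with $u=\partial_tm(0)$.

We choose $u$ to minimize $\langle(v-H)^2\rangle_w$, that is, its $u$-dependent part $\langle v^2\rangle_w-2\langle vH\rangle_w$. This is Onsager's principle restricted to a trial family, a general method of approximation [14].

The averages can be done exactly. Normalization gives $\langle u\,m(0)\rangle=0$, and isotropy gives $\langle u\mathbf z\rangle=0$. Thus $u$, $m(0)$ and $\mathbf z$ are independent. Introduce

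$$F(\gamma)=(1-\gamma^2)^{-1/2},\qquad \xi(\mathbf r)=F(\gamma(r))\,[m(\mathbf r)-\gamma(r)m(0)],\qquad U=\int d^dr\,K\xi,$$

with the same principal value as in (3). The field $\xi$ has unit variance, is independent of $m(0)$, and has the sign of $m(\mathbf r)$ when $m(0)=0$. Using $\langle u\operatorname{sign}\xi\rangle=\sqrt{2/\pi}\,\langle u\xi\rangle$, we obtain

$$\langle v^2\rangle_w-2\langle vH\rangle_w=\frac{L^2}{d-1}\langle u^2\rangle-\frac{2L}{c_d}\sqrt{\frac2\pi}\,\langle uU\rangle .$$

The unique minimizer is

$$u=\frac{\kappa U}{L},\qquad v=\frac{\kappa U}{|\mathbf z|},\qquad \kappa=\sqrt{\frac2\pi}\,\frac{d-1}{c_d}.\tag{9}$$

It is linear in $m$, so it preserves gaussianity. In Fourier space it reads

$$\partial_tm_{\mathbf k}=-\frac\kappa L\,[\omega(k)-\bar\omega]\,m_{\mathbf k},\qquad \omega(k)=\int d^dr\,\frac{1-\cos\mathbf k\cdot\mathbf r}{r^{d+\sigma}\sqrt{1-\gamma(r)^2}},\tag{10}$$

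where $\bar\omega=\int d^dk\,p\,\omega$. This is our closed equation. At the minimum $\langle v^2\rangle_w=\langle vH\rangle_w$, so the dissipation equals the rate of energy loss. The balance on which the predictions of [5] rest is thus respected exactly.

As a check, replace $H$ by the curvature $(\nabla^2m-n_in_j\partial_i\partial_jm)/|\nabla m|$, where $\mathbf n$ is the wall normal. This is the wall law for short-range forces and for $\sigma>1$. Since $\mathbf z$ is independent of $u$ and of the Hessian of $m$, the minimizer is $u=(1-1/d)\nabla^2m$, plus a multiple of $m$ that fixes the normalization. This is the OJK equation, with its diffusion constant.

## V. THE SCALING SOLUTION

Let the initial spectrum $p_0$ be bounded, with a finite fourth moment, and continuous and positive at $k=0$. Introduce a new time by $d\tau=2\kappa\,dt/L$. Equation (10) integrates to

$$p=\frac{p_0e^{-\Psi}}{Z},\qquad \Psi(k)=\int d^dr\,KW\,(1-\cos\mathbf k\cdot\mathbf r),\qquad W(r,\tau)=\int_0^\tau ds\,F(\gamma(r,s)),\tag{11}$$

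where $Z$ normalizes $p$. We shall show that every such solution approaches the same scaling form.

*Existence and bounds.* Put $Z=\ell^{-d}$. Since $p\le B\ell^d$, at least half of the spectral weight lies at $k\ge c/\ell$. For $d\ge2$ the angular average of $\cos\mathbf k\cdot\mathbf r$ has modulus at most $1-c\min(1,k^2r^2)$. Hence $1-|\gamma|\ge c\min(1,r^2/\ell^2)$. Also $1-\gamma^2\le r^2/L^2$. Therefore

$$\max(1,L/r)\le F(\gamma(r))\le B(1+\ell/r).\tag{12}$$

Use the norm $\|W\|=\sup_r|W|/(1+1/r)$. Because $\sigma<1$, a finite norm makes $\Psi$ finite. On bounded sets of nonnegative $W$, a change $\delta W$ alters $p$ by at most $B\|\delta W\|(1+k^2)p_0$. It thus alters $\gamma$ by at most $B\|\delta W\|\min(1,r^2)$. Since $|F'|\le F^3$, the map $W\mapsto F(\gamma)$ is locally Lipschitz, and (11) has a unique local solution.

The length $\ell$ increases with $\tau$, so (12) gives $\Psi\le B\tau(k^\sigma+\ell k^{1+\sigma})$. Fix a large number $n$. If $\ell$ were large enough and $\tau\ell^{-\sigma}$ small enough, we would have $p_0e^{-\Psi}\ge p_0(0)/4$ for all $k\le n/\ell$. This would make $Z>\ell^{-d}$, a contradiction. Thus $\ell\le B(1+\tau)^{1/\sigma}$, and the solution is global.

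Since $W\ge\tau$, we have for $\tau\ge1$

$$p(k,\tau)\le B\tau^{d/\sigma}e^{-c\tau k^\sigma}.\tag{13}$$

This implies $L\ge c\tau^{1/\sigma}$. For $\tau\ge1$, (12) then becomes

$$c\,(1+\tau^{1/\sigma}/r)\le\partial_\tau W\le B\,(1+\tau^{1/\sigma}/r).\tag{14}$$

*Monotonicity.* Let $\gamma[W]$ be the correlator obtained from $W$ in (11) when $p_0$ is replaced by a constant. We claim that

$$c\le W\le W'\le B(1+1/r)\quad\Longrightarrow\quad 0\le\gamma[W]\le\gamma[W'].\tag{15}$$

Positivity holds because $e^{-\Psi}$ is an integrable characteristic function, by the Lévy–Khintchine formula.

For the ordering we use Ginibre's duplication argument [15]. (A related inequality for random walks on abelian groups is due to Price [16].) Along the segment from $W$ to $W'$, the derivative of $\gamma(r)$ is

$$\int d^dr'\,K(\mathbf r')\,(W'-W)(r')\,\operatorname{Cov}_p(\cos\mathbf k\cdot\mathbf r,\cos\mathbf k\cdot\mathbf r').$$

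Write the covariance using two independent wavevectors $\mathbf q\pm\mathbf q'$. It becomes a positive multiple of

$$\int d^dq\,d^dq'\,h(\mathbf q)h(\mathbf q')\exp\Big[-2\int d^dy\,KW\,(1-\cos\mathbf q\cdot\mathbf y\,\cos\mathbf q'\cdot\mathbf y)\Big],$$

with $h(\mathbf q)=\sin(\mathbf q\cdot\mathbf r)\sin(\mathbf q\cdot\mathbf r')$. If the inner integral is restricted to $y>\epsilon$, the exponential is a constant times the exponential of a positive semidefinite kernel, and is therefore positive semidefinite. This property survives as $\epsilon\to0$. The limiting kernel $e^{-\Psi(\mathbf q+\mathbf q')-\Psi(\mathbf q-\mathbf q')}$ is continuous and integrable, so the covariance is nonnegative. This proves (15).

*Uniqueness.* Let $\mathcal W$ be the class of functions lying between two positive multiples of $W_0=\tau(1+\tau^{1/\sigma}/r)$ for all $r,\tau>0$. On it define

$$(\mathcal TW)(r,\tau)=\int_0^\tau ds\,F\big(\gamma[W(\cdot,s)](r)\big).$$

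By (15), $\mathcal T$ preserves order. Suppose $W_*$ is a fixed point obeying (14) for all $\tau>0$. By (15), $\partial_\tau W_*$ is nondecreasing in $\tau$. Together with (14) this gives, for some constant $\beta>1$,

$$1\le\tau\,\partial_\tau\ln W_*\le\beta.\tag{16}$$

By the left inequality, each $W\in\mathcal W$ admits a $\Lambda\ge1$ such that

$$W_*(r,\tau/\Lambda)\le W(r,\tau)\le W_*(r,\Lambda\tau)\quad\text{for all }r,\tau.\tag{17}$$

Applying $\mathcal T$ gives

$$\Lambda W_*(r,\tau/\Lambda)\le\mathcal TW\le\Lambda^{-1}W_*(r,\Lambda\tau).$$

By the right inequality in (16), $\mathcal TW$ then satisfies (17) with $\Lambda^{1-1/\beta}$ in place of $\Lambda$. This is a contraction of the type familiar for order-preserving maps [17]. Hence $\mathcal T^nW\to W_*$ geometrically, and $W_*$ is the only fixed point in $\mathcal W$.

*Approach to scaling.* Given a solution of (11), put $W_b(r,\tau)=b^{-\sigma}W(br,b^\sigma\tau)$. This solves (11) with $p_0(k/b)$ in place of $p_0$, and it obeys (13) and (14) for $\tau\ge b^{-\sigma}$. At earlier times $\partial_\tau W_b\le B(1+1/br)$.

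These bounds make the correlators $\gamma_b$ uniformly Lipschitz in $r$ and $\tau$ on compact intervals of $\tau>0$. Every sequence $b\to\infty$ thus has a subsequence along which $\gamma_b$ converges. Dominated convergence then applies in turn to $W_b$, to $\Psi_b$, and to $p_b$ with all its moments. Since $p_0(k/b)\to p_0(0)$, the limit is a fixed point of $\mathcal T$ obeying (14).

So $W_*$ exists, and by uniqueness the whole family $W_b$ converges to it. In particular $W_*$ is invariant under the rescaling. We conclude that $L/\tau^{1/\sigma}$ tends to a positive constant and that, uniformly in $x$,

$$C(xL,t)\to f(x)=\frac2\pi\arcsin\gamma_*(x),\tag{18}$$

where $\gamma_*$ depends only on $d$ and $\sigma$. The rescaled spectrum converges in $L^1$ to a function $P(k)$, the spectrum of $\gamma_*$.

*The growth law.* In the scaling solution $Z\propto\tau^{-d/\sigma}$, so $\bar\omega=-\partial_\tau\ln Z=d/\sigma\tau$. On the other hand, (10) gives $\bar\omega=IL^{-\sigma}$, where

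$$I=\int d^dx\,K\sqrt{\frac{1-\gamma_*}{1+\gamma_*}}=\int\frac{d^dx}{x^{d+\sigma}}\,\tan\frac{\pi(1-f)}4 .$$

Hence $\tau\simeq dL^\sigma/\sigma I$. Integrating $dt=L\,d\tau/2\kappa$ gives

$$\lim_{t\to\infty}\frac{L^{1+\sigma}}t=\frac{2\kappa(1+\sigma)}d\,I.\tag{19}$$

This is the expected growth law, with an amplitude independent of the initial state.

*Small and large $x$.* Call a function of $r$ a gaussian mixture if it is completely monotone in $r^2$. This class contains the negative powers of $r$. It is closed under positive linear combinations, products and pointwise limits [18].

Let $G_s(r)=(4\pi s)^{-d/2}e^{-r^2/4s}$. If $W$ is a mixture, then $KW=\int\nu(ds)\,G_s$ for a positive measure $\nu$, and $\Psi=\int\nu(ds)(1-e^{-sk^2})$. It follows that $e^{-\Psi}=\mathbb E\,e^{-\Theta k^2}$ for a positive random variable $\Theta$ [18]. Thus $\gamma[W]=Q(r)/Q(0)$, with $Q=\mathbb E\,G_\Theta$, is a mixture.

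The Taylor coefficients of $F$ are nonnegative, so $\mathcal T$ preserves mixtures. Since $W_*=\lim\mathcal T^nW_0$, we obtain

$$\gamma_*(x)=\mathbb E\,e^{-Yx^2/2},\qquad Y>0,\qquad \mathbb EY=1.\tag{20}$$

All moments of $Y$ are finite, by (13). So $f$ is positive and decreasing, and it obeys Porod's law with no $x^2$ term:

$$f(x)=1-\frac2\pi x+O(x^3).\tag{21}$$

For $r\to\infty$ we have $\gamma\to0$, and hence $W_*\to\tau$. Define $A$ by $\tau K=A\int ds\,s^{-1-\sigma/2}G_s$. As $k\to0$, dominated convergence gives

$$\Psi\simeq A\int_0^\infty ds\,s^{-1-\sigma/2}(1-e^{-sk^2})=\frac{2A}\sigma\,\Gamma(1-\sigma/2)\,k^\sigma .$$

Karamata's theorem [18] states that, for $0<\alpha<1$, the behaviour $1-\mathbb Ee^{-u\Theta}\simeq\Gamma(1-\alpha)A'u^\alpha$ as $u\to0$ implies $\mathrm{Prob}(\Theta>s)\simeq A's^{-\alpha}$ as $s\to\infty$. Here $\alpha=\sigma/2$ and $A'=2A/\sigma$. Rescaling $s$ by $r^2$ and using dominated convergence, we find

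$$Q(r)=\int_0^\infty ds\,\partial_sG_s(r)\,\mathrm{Prob}(\Theta>s)\simeq\frac{2A}\sigma\int_0^\infty ds\,s^{-\sigma/2}\partial_sG_s(r)=\tau K(r).$$

Since $\int Q=1$, we have $1/Q(0)=\int\gamma$. With $\tau=dL^\sigma/\sigma I$ this yields

$$f(x)\simeq\frac{2d}{\pi\sigma I}\Big(\int d^dy\,\gamma_*(y)\Big)\frac1{x^{d+\sigma}},\qquad x\to\infty.\tag{22}$$

The sign and the exponent agree with the exact result (4). No eigenvalue has had to be tuned to obtain them.

## VI. TWO-TIME CORRELATIONS

Equation (10) multiplies each mode by a positive factor. The equal-position correlator of $m$ is therefore $\int d^dk\,[p(k,t_1)p(k,t_2)]^{1/2}$. Let $t_1,t_2\to\infty$ with $y=L(t_2)/L(t_1)$ fixed. The $L^1$ convergence of the spectrum gives the autocorrelation function

$$A(t_1,t_2)\to\frac2\pi\arcsin\Big[y^{-d/2}\int d^dk\,\sqrt{P(k/y)P(k)}\Big].\tag{23}$$

By (13), the integral tends to the finite positive constant $\sqrt{P(0)}\int\sqrt P$ as $y\to\infty$. Hence $A\sim y^{-\lambda}$ with $\lambda=d/2$. This is the value with which the simulations of [10] are consistent.

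## VII. LARGE DIMENSION AND THE ERROR OF THE CLOSURE

We now fix $\sigma$ and take $d$ large. In this section constants depend only on $\sigma$. We work with the scaling solution at the instant when $L=1$, so that $\bar\omega=I$.

Self-similarity gives

$$\psi(k)\equiv k\Psi'(k)=\sigma\tau\,\omega(k)=d\,\omega(k)/I .$$

Because $F(\gamma_*(r))$ decreases with $r$, rescaling $r$ by $1/k$ in (10) shows that $\psi/k^\sigma$ is nondecreasing.

Let $M_j=\int k^jP$. Since $kP'=-\psi P$, integration by parts gives $\int\psi k^jP=(d+j)M_j$. Thus $(d+j)M_j/M_{j+\sigma}$ is the mean of $\psi/k^\sigma$ in the weight $k^{j+\sigma}P$, and it is nondecreasing in $j$. Comparing $j=0$ with $j=4-\sigma$, and using Jensen's inequality at both ends,

$$M_4^{\sigma/4}\le\frac{M_4}{M_{4-\sigma}}\le(1+4/d)\,M_\sigma\le(1+4/d)\,M_2^{\sigma/2}.$$

From (20), $M_4/M_2^2=(1+2/d)\,\mathbb EY^2$. Therefore

$$\delta\equiv\operatorname{Var}Y\le(1+4/d)^{4/\sigma}-1=O(1/d).\tag{24}$$

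A second integration by parts gives $\int\psi^2P=\int(d\psi+k\psi')P\ge d^2+\sigma d$. Consequently

$$\langle U^2\rangle=\int d^dk\,P\,(\omega-\bar\omega)^2\ge\sigma I^2/d.\tag{25}$$

Put $a(x)=1-e^{-x^2/2}$. The first and second divided differences of $Y\mapsto e^{-Yx^2/2}$ about $Y=1$ are largest in modulus at $Y=0$, where both are at most $a$. It follows that

$$(1-\delta)\,a\le1-\gamma_*\le a,\qquad \operatorname{Var}e^{-Yx^2/2}\le\delta a^2.\tag{26}$$

Insert (24) and (26) into (18) and (19). With $\Omega_d$ the area of the unit sphere, we obtain

$$f(x)=\frac2\pi\arcsin e^{-x^2/2}+O(1/d)\quad\text{uniformly in }x,\tag{27}$$

$$\lim_{t\to\infty}\frac{L^{1+\sigma}}t=(1+\sigma)\,\Omega_d\sqrt{\frac8{\pi d}}\int_0^\infty\frac{dx}{x^{1+\sigma}}\sqrt{\tanh\frac{x^2}4}\;\big[1+O(1/d)\big].\tag{28}$$

The limiting shape is that of OJK. The tail (22) is contained in the correction term.

It remains to compare the velocity (9) with the exact velocity $H$ of the same walls. Write $\|\cdot\|_w$ for the root-mean-square wall average. Since $U$ is independent of $\mathbf z$ and $m(0)$, we have $\|U\|_w^2=\langle U^2\rangle$ and

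$$\big\|v-\sqrt{2/\pi}\,U\big\|_w^2=\frac2\pi\Big(1-\frac{d-1}{c_d^2}\Big)\langle U^2\rangle\le\frac{\langle U^2\rangle}d.\tag{29}$$

The rest of the error is

$$H-\sqrt{2/\pi}\,U=\Omega_d\int_0^\infty\frac{dx}{x^{1+\sigma}}\,R_x,$$

where $R_x$ is the average of $\mathcal N(\xi)=\operatorname{sign}\xi-\sqrt{2/\pi}\,\xi$ over the sphere of radius $x$.

Take two points on this sphere whose directions have scalar product $\mu$. By (20), the covariance of $\xi$ between them is

$$\rho(\mu)=\frac{\mathbb E\,e^{-Yx^2(1-\mu)}-\gamma_*^2}{1-\gamma_*^2}=\sum_{n\ge0}\rho_n\mu^n,\qquad \rho_n\ge0,\qquad\sum_n\rho_n=1.$$

Take $d$ large enough that $\delta\le1/4$. Then (26) and the inequality $1-e^{-s}(1+s)\le s^2/2$ give

$$\rho_0\le2\delta a,\qquad \sum_{n\ge2}\rho_n\le\min(1,Bx^4/a)\le Ba.\tag{30}$$

To remove the weight $|\mathbf z|$, use $|\mathbf z|/c_d\le Be^{z^2/2d}$. This gives $\langle R_x^2\rangle_w\le B\langle R_x^2\rangle_1$, where $\langle\cdot\rangle_1$ is the gaussian ensemble obtained from $\langle\cdot\rangle_0$ by raising the variance of each $z_i$ to $d/(d-1)$.

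In that ensemble the covariance of $\xi$ gains a term $\varepsilon\mu$, with $0\le\varepsilon\le1/(d-1)$. The normalized field $\hat\xi=\xi/\sqrt{1+\varepsilon}$ has covariance $\hat\rho=(\rho+\varepsilon\mu)/(1+\varepsilon)$, whose coefficients still obey (30).

The difference $\mathcal N(\xi)-\mathcal N(\hat\xi)$ is an $O(1/d)$ multiple of $\hat\xi$. Only even powers of $\mu$ survive the angular average, so by (30) the spherical average of this difference has mean square at most $Ba/d^2$.

The covariance of $\mathcal N(\hat\xi)$ is $(2/\pi)g(\hat\rho)$, where $g(\rho)=\arcsin\rho-\rho$. This function is odd, and $g'(\rho)\le\rho^2(1-|\rho|)^{-1/2}$. For $\mu\ge0$, the even part of $\hat\rho$ satisfies $\hat\rho_e\le Ba(\delta+\mu^2)$, and $\hat\rho(\mu)\le\hat\rho_0+(1-\hat\rho_0)\mu$. Pairing $\mu$ with $-\mu$, we find

$$g(\hat\rho(\mu))+g(\hat\rho(-\mu))\le2\hat\rho_e\,g'(\hat\rho(\mu))\le\frac{Ba\,(\delta+\mu^2)^2}{\sqrt{1-\mu^2}}.$$

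The density of $\mu$ is proportional to $(1-\mu^2)^{(d-3)/2}$. The denominator above merely lowers $d$ by one, and the moments of $\mu^2$ and $\mu^4$ are $O(1/d)$ and $O(1/d^2)$. Hence $\langle R_x^2\rangle_w\le Ba/d^2$.

Minkowski's inequality, followed by (26) and (25), now gives

$$\big\|H-\sqrt{2/\pi}\,U\big\|_w\le\frac Bd\int d^dx\,K\sqrt a\le\frac{BI}d\le\frac B{\sqrt d}\,\|U\|_w .\tag{31}$$

The same estimate shows that the principal value defining $H$ converges in mean square. Combining (29) and (31), we arrive at

$$\frac{\langle(v-H)^2\rangle_w}{\langle H^2\rangle_w}\le\frac Bd .\tag{32}$$

The walls of the scaling solution therefore obey the exact law (3), with a relative error that vanishes as $d\to\infty$.

## VIII. DISCUSSION AND SUMMARY

For the full equation of motion we have proved that $C$ is nonnegative and has the tail (4) at every fixed time. We have also shown that no local mapping onto a gaussian field reconciles the bulk equation with a nonnegative integrable scaling function and power-law growth slower than $t^{1/\sigma}$.

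The gaussian assumption itself need not be abandoned. Imposed on the walls through a minimum principle, it leads to the closure (10), for which scaling is a consequence of the equations. Its unique scaling solution has the growth law (19), the Porod regime (21), the tail (22) and the autocorrelation function (23). Iterating $\mathcal T$ gives a geometrically convergent way to compute $f$ for any $d\ge2$.

The solution also accounts for the exponent found in [7]. In terms of $\tau$ the domains do grow as $\tau^{1/\sigma}$. But a weak field changes the phase only by moving walls, whose density is proportional to $1/L$. So $\tau$ advances at a rate proportional to $1/L$, which turns $1/\sigma$ into $1/(1+\sigma)$.

There are limits to these results. At finite $d$ the closure is an approximation. In particular $\lambda=d/2$ reflects the linearity of (10), and the true exponent may be larger, as it is for short-range forces [1]. The bound (32) controls the instantaneous wall velocity. It does not show that errors remain small when accumulated over long times, so we have not proved that (27) and (28) hold for the true dynamics. That would require a stability estimate for (3) about the gaussian ensemble.

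## REFERENCES

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] T. Ohta, D. Jasnow and K. Kawasaki, Phys. Rev. Lett. **49**, 1223 (1982).

[3] G. F. Mazenko, Phys. Rev. B **42**, 4487 (1990).

[4] A. J. Bray and K. Humayun, Phys. Rev. E **48**, R1609 (1993).

[5] A. J. Bray, Phys. Rev. E **47**, 3191 (1993); A. J. Bray and A. D. Rutenberg, Phys. Rev. E **49**, R27 (1994); A. D. Rutenberg and A. J. Bray, cond-mat/9409088.

[6] H. Christiansen, S. Majumder and W. Janke, arXiv:1808.10426.

[7] J. A. N. Filipe and A. J. Bray, cond-mat/9310073.

[8] T. Ohta and H. Hayakawa, Physica A **204**, 482 (1994). See also H. Hayakawa, T. Ishihara, K. Kawanishi and T. S. Kobayakawa, Phys. Rev. E **48**, 4257 (1993).

[9] E. Hasani and S. Patrizi, arXiv:2511.04818.

[10] H. Christiansen, S. Majumder, M. Henkel and W. Janke, arXiv:1906.11815.

[11] F. Corberi, E. Lippiello, P. Politi and L. Smaldone, arXiv:2510.15410; F. Rippa, J. A. Garofalo, G. Petrillo and E. Lippiello, arXiv:2611.30474.

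[12] See Y. Aoun, Electron. Commun. Probab. **26**, paper 22 (2021), which extends the result of Newman and Spohn.

[13] See, e.g., S. Chatterjee, Ann. Probab. **36**, 1584 (2008).

[14] M. Doi, Chin. Phys. B **24**, 020505 (2015).

[15] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[16] T. M. Price, arXiv:1612.07306.

[17] A. C. Thompson, Proc. Amer. Math. Soc. **14**, 438 (1963).

[18] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), sections XIII.4, XIII.5 and XIII.7.
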